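\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Contact-line elasticity in a finite reservoir and\\
exact distribution of local avalanche sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Le Doussal--Wiese elastic kernel of a contact line to a meniscus of arbitrary width and profile, for any contact angle and plate inclination, with gravity. We then study the jump of a single point of the line in an avalanche, for which Le Doussal and Wiese obtained the second moment. In mean-field theory we find its full distribution in closed form for a one-parameter family of long-ranged kernels, which are limits of the general one, as well as its joint distribution with the total size. The non-local, non-linear instanton equation is treated exactly by mapping it to a scattering problem in a complex strip. For a wide reservoir at small contact angle the result is $p(s)=2K_0(s)/(\pi s)$. For arbitrary angles we derive bounds on all moments and a three-term expansion at small sizes, in which the kernel enters through a single length.
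\end{abstract}

\section{Introduction}

A contact line driven slowly over a disordered plate advances by avalanches, which can be imaged directly \cite{exp}. One can therefore measure both the total area $S$ swept in an avalanche and the jump $s$ of a given point. A theory of these quantities needs the elastic energy $\frac12\int\frac{\rmd q}{2\pi}\,\epsilon_q|h_q|^2$ of a deformation $h$ of the line. Without gravity $\epsilon_q\propto|q|$ \cite{JdG}. For a semi-infinite reservoir, with contact angle $\theta$, plate inclination $\varphi$, surface tension $\gamma$ and capillary length $1/\kappa$, Le Doussal and Wiese \cite{LW} found
\begin{equation}\label{LWkernel}
\frac{\epsilon_q}{\kappa\gamma}=\frac{\sin\theta\cos\varphi}{t}+w\sin^2\theta\ ,\qquad
w=\frac{(r^2-1)(tr+t^2+1)}{t\,(r^2+3rt+3t^2-1)}\ ,
\end{equation}
where $t=\sqrt{[1+\sin(\theta+\varphi)]/2}$ and $r=\sqrt{1+q^2/\kappa^2}$. Finite geometries have been treated for small slopes \cite{SOK} and without gravity \cite{BLW}.

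Ref.~\cite{LW} also gives the distribution of $S$ for any kernel, to one loop. For the local size $s$ it gives only the second moment. The reason is that already in mean-field theory the distribution of $s$ is governed by a non-linear ``instanton'' equation with a point source. For short-ranged elasticity this is an ordinary differential equation, and both the distribution of $s$ \cite{LW09} and the joint distribution of $s$ and $S$ \cite{DLW} are known. For the contact line the equation is non-local. Equations of this type have since been studied by asymptotic and numerical methods \cite{LePriol,CLR}. To our knowledge, no local size distribution has been obtained in closed form for any kernel growing as $|q|$.

The first part of this article (section \ref{s:elastic}) generalizes (\ref{LWkernel}) to a meniscus of any width and profile. The result is eq.~(\ref{kernel}). In rescaled units, its limits include the family
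\begin{equation}\label{eH}
e_H(k)=k\coth(kH)+1-\frac1H\ ,\qquad 0<H\le\infty\ .
\end{equation}
The case $H=1$ is a plane meniscus in a narrow reservoir. The case $e_\infty(k)=1+|k|$ is the limit of (\ref{LWkernel}) at small contact angle.

The second part (section \ref{s:aval}) contains our main result: for the kernels (\ref{eH}), the mean-field density of local sizes is
\begin{equation}\label{main}
p(s)=\frac{2}{\pi s}\int_0^\infty\rmd y\,
\cos\left(s\left[\sinh y+\frac{y\cosh y-\sinh y}{H}\right]\right).
\end{equation}
The short-ranged law of \cite{LW09} is its limit $H\to0$. We also obtain the joint density of $s$ and $S$. For $H=\infty$ the two densities reduce to
\begin{equation}\label{mainBO}
p(s)=\frac{2K_0(s)}{\pi s}\ ,\qquad
p(s,S)=\frac{1}{\pi sS}\exp\left(-\frac S4-\frac{s^2}{S}\right).
\end{equation}
We then use this solution to control the physical kernels (\ref{LWkernel}) and (\ref{kernel}) at arbitrary $\theta$ and $\varphi$. In particular, the number $\cN(s)=\int_s^\infty p$ of jumps larger than $s$ obeys
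\begin{equation}\label{small}
\cN(s)=\frac1\pi\left[\ln\frac1s-\ln\ln\frac1s+\ln\frac{\pi\ell}{2}+1-\gamma_{\rm E}+o(1)\right]^2 ,\qquad s\to0\ ,
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant and $\ell$ is a length defined in (\ref{ell}).

The avalanche results are exact for the Brownian force model. For short-ranged disorder they are the leading order of the expansion around the critical dimension $d_c=2$ used in \cite{LW}. We do not compute loop corrections, which are expected to change the small-size behavior in that case.

\section{Model}\label{s:model}

Let $x$ be the horizontal coordinate along the plate, $X$ the other horizontal coordinate, and $z$ the height. As in \cite{LW}, the unit vector pointing up the plate is $(-\sin\varphi,\cos\varphi)$ in the $(X,z)$ plane, with $|\varphi|<\pi/2$, and $0<\theta<\pi$. The pressure is fixed by a connection to a large bath, whose level defines $z=0$.

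The unperturbed surface is invariant along $x$. We parameterize its cross-section by the arc length $\sigma\in[0,W]$, measured from the plate. At $\sigma=W$ the surface is anchored on a straight edge, the rim of the reservoir, whose height is arbitrary. Writing the tangent as $(\cos\psi,\sin\psi)$, the laws of Laplace and Young read
\begin{equation}\label{profile}
\psi'=\kappa^2z\ ,\qquad z'=\sin\psi\ ,\qquad \psi(0)=\theta+\varphi-\frac\pi2\ .
\end{equation}
They have the first integral
\begin{equation}\label{first}
\cE=\tfrac12\psi'^2+C\ ,\qquad C(\sigma):=\kappa^2\cos\psi(\sigma)\ .
\end{equation}
The meniscus of \cite{LW} is the special case $\cE=\kappa^2$, $W=\infty$.

Now displace the line by $h(x)$ along the plate and let the surface relax. The derivative of the energy is given by the local contact angle $\theta(x)$ \cite{LWRG},
\begin{equation}\label{force}
\frac{\delta E}{\delta h(x)}=\gamma\,[\cos\theta(x)-\cos\theta]\ .
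\end{equation}
The kernel $\epsilon_q$ is the linear part of this relation. We assume that the equilibrium is strictly stable, both when the line is held fixed and when it is free.

\section{Contact-line elasticity}\label{s:elastic}

\subsection{Linearization around the meniscus}

Displace the surface by $n(\sigma)\rme^{iqx}$ along its normal $(-\sin\psi,\cos\psi)$. The sum of the principal curvatures changes by $n''-q^2n+\psi'^2n$, and the height by $n\cos\psi$. With (\ref{first}), Laplace's law gives
\begin{equation}\label{jacobi}
n''=Un\ ,\qquad U=q^2+3C-2\cE\ ,\qquad n(W)=0\ .
\end{equation}
A displacement $h$ along the plate has normal component $n(0)=h\sin\theta$ and tangential component $-h\cos\theta$. The contact angle therefore changes by $n'(0)-\psi'(0)\,h\cos\theta$. Inserting this into (\ref{force}),
\begin{equation}\label{DtN}
\epsilon_q=K\left[\psi'(0)\cot\theta-\frac{n'(0)}{n(0)}\right],\qquad K:=\gamma\sin^2\theta\ .
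\end{equation}

\subsection{Elastic kernel for an arbitrary profile}

From (\ref{profile}) and (\ref{first}),
\begin{equation}\label{Ceq}
C'^2=2(\cE-C)(\kappa^4-C^2)\ ,\qquad C''=3C^2-2\cE C-\kappa^4\ .
\end{equation}
Thus $C$ is an elliptic function, and (\ref{jacobi}) is a Lam\'e equation of index two. Following Hermite's classical method \cite{WW}, we look for a product $P$ of two solutions which is polynomial in $C$. Such a product satisfies $P'''=4UP'+2U'P$. Take
\begin{equation}\label{P}
P=C^2-\xi C+\xi^2-\cE\xi-\kappa^4\ ,\qquad \xi:=\tfrac23q^2\ .
\end{equation}
By (\ref{Ceq}), both sides then equal $C'[30C^2-(6\xi+16\cE)C+2\cE\xi-6\kappa^4]$. It follows that $\Omega^2:=\frac14P'^2-\frac12PP''+UP^2$, which is a polynomial in $C$, is constant. Setting $C=0$ gives its value,
\begin{equation}\label{Omega}
\Omega^2=\tfrac12\,\xi\left[(\xi-\cE)^2-\kappa^4\right]\left(3\xi^2-4\cE\xi-4\kappa^4\right).
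\end{equation}
The definition of $\Omega$ says precisely that $n'/n=(P'/2\pm\Omega)/P$ solves the Riccati form of $n''=Un$. The solution vanishing at the rim is $n=\sqrt P\,\sinh(\Omega\int_\sigma^W\rmd\sigma'/P)$. This yields
\begin{equation}\label{kernel}
\boxed{\ \frac{\epsilon_q}{\gamma\sin^2\theta}=\psi'(0)\cot\theta-\frac{P'(0)}{2P(0)}
+\frac{\Omega}{P(0)}\coth\left(\Omega\int_0^W\frac{\rmd\sigma}{P(\sigma)}\right).\ }
\end{equation}
The formula applies directly when $P$ has no zero on $[0,W]$, as is the case at large $q$. Otherwise it is continued analytically in $q$. This amounts to deforming the path around the zeros; the side is immaterial, since $\Omega/P$ has residues $\pm\frac12$.

As in \cite{LW} we define the mass $m$, the elastic length $\eta$ and the rescaled kernel by
\begin{equation}
m^2=\epsilon_0\ ,\qquad \eta=K/m^2\ ,\qquad e(k)=\epsilon_{k/\eta}/m^2\ .
\end{equation}

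\subsection{Special cases}\label{s:cases}

\paragraph{Narrow reservoir:}
Let $\kappa W\to0$ and $\psi'(0)W\to0$, with $H:=1+\psi'(0)W\cot\theta$ fixed. Then $W^2(U-q^2)\to0$ uniformly, and (\ref{DtN}) gives $W\epsilon_q/K\to qW\coth(qW)+H-1$. Hence $\eta=W/H$ and $e=e_H$. A plane weightless surface has $H=1$ at any contact angle. The other values $H>0$ are reached by a weakly curved surface at small contact angle.

\paragraph{Semi-infinite reservoir:}
Set $\kappa=\cE=1$ and $W=\infty$. Then $t_\sigma:=\cos(\psi/2)$ obeys $t_\sigma'=1-t_\sigma^2$ and $t_0=t$. The product (\ref{P}) factorizes as $P=\frac49n_rn_{-r}$, with $n_r=\rme^{-r\sigma}(3t_\sigma^2+3rt_\sigma+r^2-1)$. One finds
\[
-\frac{n_r'(0)}{n_r(0)}=2t-\frac1t+w\ ,\qquad
\psi'(0)\cot\theta+2t-\frac1t=\frac{\cos\varphi}{t\sin\theta}\ ,
\]
which reproduces (\ref{LWkernel}).

Restoring $\kappa$, the rescaled kernel is $e(k)=1+\kappa\eta\,w$, with $\kappa\eta=t\sin\theta/\cos\varphi$, $r^2=1+\tilde q^2$ and $\tilde q=k/(\kappa\eta)$. Suppose that the meniscus has no overhang, i.e.\ $\frac12\le t^2\le1$, and let $\Delta=t(r^2+3rt+3t^2-1)$. Then
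\begin{align*}
(r+1)(tr+t^2+1)-\Delta&=(1-t)\left[(1+2t)(r+1)+3t^2\right]\ge0\ ,\\
\Delta-r(tr+t^2+1)&=r(2t^2-1)+t(3t^2-1)\ge0\ .
\end{align*}
Hence $r-1\le w\le(r^2-1)/r\le|\tilde q|$. Since $\tilde q\coth\tilde q\le r$, the kernel (\ref{LWkernel}) lies between two members of the family (\ref{eH}):
\begin{equation}\label{sandwich}
e_{1/(\kappa\eta)}(k)\le e(k)\le e_\infty(k)\ .
\end{equation}
The two bounds merge as $\theta\to0$.

\subsection{The kernel in real space}\label{s:real}

For the general kernel we need two further properties. The ratio $n'(0)/n(0)$ is the Weyl function of the Dirichlet operator $-\partial_\sigma^2+3C-2\cE$. This operator has a bounded potential and, by stability, a strictly positive spectrum. Standard Sturm--Liouville theory \cite{Teschl} gives
\[
-\frac{n'(0)}{n(0)}={\rm const}+\int\rmd\rho(\varepsilon)\left[\frac1\varepsilon-\frac1{\varepsilon+q^2}\right],
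\]
with a positive spectral measure such that $\int\rmd\rho/\varepsilon^2<\infty$. It also gives $-n'(0)/n(0)=q+O(1/q)$ at large $q$, for $|\arg q|\le\pi/4$. The bracket equals $\int\rmd x\,(1-\cos qx)\,\rme^{-\sqrt\varepsilon|x|}/(2\sqrt\varepsilon)$. Measuring $x$ in units of $\eta$ from now on, we conclude:
\begin{itemize}
\item[(i)] $e(k)=1+\int\rmd x\,(1-\cos kx)\,\nu(x)$, where $\nu$ is even, positive and smooth for $x\ne0$, and $\int x^2\nu=e''(0)<\infty$.
\item[(ii)] $e(k)-e_1(k)$ is a constant plus the Fourier transform of an integrable function.
\end{itemize}
For (ii), note that after subtraction of a constant, $e-e_1$ and its derivative are smooth and $O(1/k)$, hence square integrable.

For the family (\ref{eH}), $\nu_H(x)=\pi/[2H\sinh(\pi x/2H)]^2$. The length appearing in (\ref{small}) is
\begin{equation}\label{ell}
\ln\ell:=\lim_{\delta\to0}\left[\ln\delta+\int_\delta^\infty\rmd x\,\sqrt{\pi\nu(x)}\right].
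\end{equation}
For $e_H$ one finds $\ell=4H/\pi$. In general the limit exists, since $(\sqrt\nu-\sqrt{\nu_1})^2\le|\nu-\nu_1|$ is integrable by (ii). For the kernel (\ref{LWkernel}) without overhang, $\rho$ is given by the discontinuity of $w$ at $r=i\omega$, and
\begin{equation}
\nu(x)=\frac{(\kappa\eta)^2}{\pi}\int_0^\infty\rmd\omega\,
\frac{\omega^2(4+\omega^2)\sqrt{1+\omega^2}}{(1+\omega^2-3t^2)^2+9t^2\omega^2}\;
\rme^{-\kappa\eta|x|\sqrt{1+\omega^2}}\ .
\end{equation}

\section{Local avalanche-size distributions}\label{s:aval}

\subsection{The model}

Let the plate be disordered and driven quasi-statically. The mean-field theory of the avalanches is the Brownian force model, in which the pinning forces are independent Brownian motions in $h$ at each $x$ \cite{LW12,DobLW}. We use the units of \cite{LW}: areas are measured in units of the large-size cutoff $S_m=\langle S^2\rangle/2\langle S\rangle$, lengths along the line in units of $\eta$, and displacements in units of $S_m/\eta$. An avalanche with displacement $\Delta h(x)$ has total size $S=\int\rmd x\,\Delta h(x)$ and local size $s=\Delta h(0)$.

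We take one result from the literature \cite{LW09,LW12,DobLW,TLW}. Let $\cL$ be the operator with Fourier multiplier $e(k)$. After a uniform step $\delta h_0$ of the driving,
\begin{equation}\label{BFM}
\Big\langle\rme^{\int\rmd x\,\lambda(x)\Delta h(x)}\Big\rangle=\rme^{\delta h_0\int\rmd x\,u(x)}\ ,\qquad
\cL u-u^2=\lambda(x)\ ,
\end{equation}
where $u$ is the solution obtained by expanding in the source and continuing analytically. The term linear in $\delta h_0$ defines the densities of single avalanches. For the local size,
\begin{equation}\label{inst}
Z(\lambda):=\int_0^\infty\rmd s\,p(s)\,(\rme^{\lambda s}-1)=\int\rmd x\,u(x)\ ,\qquad
\cL u-u^2=\lambda\delta(x)\ .
\end{equation}
We write $\langle s^n\rangle_p=\int\rmd s\,s^np(s)$; the normalization is $\langle s\rangle_p=1$.

Let $G$ be the inverse Fourier transform of $1/e(k)$. It is a probability density since $\nu\ge0$, and it lies in $L^2$. Iterating $u=\lambda G+G*u^2$ gives a sum of tree diagrams, which converges in $L^2$ for $4|\lambda|\,\|G\|_2^2<1$. Its first non-trivial term is $\langle s^2\rangle_p=2\int\frac{\rmd k}{2\pi}e(k)^{-2}$, the mean-field value in \cite{LW}. Appendix \ref{a:exist} shows that the solution continues to all $\lambda<0$, with
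\begin{equation}\label{apriori}
0\le-u\le|\lambda|\,G\ .
\end{equation}
In particular $u\in L^1\cap L^2$.

\subsection{The generating function for the kernels $e_H$}\label{s:Z}

Take $\lambda<0$ and $H<\infty$, and write the kernel as $k\coth(kH)+c$. For (\ref{eH}) $c=1-1/H$, but the calculation holds for any $c>-1/H$.

Without the source, (\ref{inst}) is the solitary-wave equation of the intermediate long wave equation \cite{Joseph}, or for $H=\infty$ of the Benjamin--Ono equation \cite{AT}. Continuation into a strip is a standard tool in that theory \cite{SAK}, and the Darboux transformation used below is classical, see e.g.\ \cite{AM}. The new step is the identity (\ref{trace1}), which accounts exactly for the source.

\subsubsection{A scattering problem in a strip}

For $|{\rm Im}\,\zeta|<H$ define
\begin{equation}\label{V}
V(\zeta)=-\frac{\pi}{4H^2}\int\frac{\rmd x\;u(x)}{\cosh^2[\pi(\zeta-x)/2H]}\ ,\qquad
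\hat V(k)=-\frac{k\,\hat u(k)}{\sinh kH}\ .
\end{equation}
This function is analytic, and tends to zero as ${\rm Re}\,\zeta\to\pm\infty$, uniformly in every smaller strip. By (\ref{apriori}) it is non-negative on the real axis. It also decays exponentially there, since $1/e(k)$ is analytic at $k=0$ and so $G$ has exponential moments. Setting $k=0$ in (\ref{V}),
\begin{equation}\label{ZV}
Z(\lambda)=-H\int\rmd x\,V(x)\ .
\end{equation}

Consider the Schr\"odinger equation $-f''+Vf=\omega^2f$, with real $\omega\ne0,\pm c/2$. Let $\Phi(\zeta,\zeta')$ be the matrix which propagates $(f,f')$ from $\zeta'$ to $\zeta$. The transfer matrix along the line ${\rm Im}\,\zeta=\tau$ is
\begin{equation}
M_\tau=\lim_{R\to\infty}\rme^{-RD}\,\Phi(R+i\tau,-R+i\tau)\,\rme^{-RD}\ ,\qquad
D=\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix}.
\end{equation}
By analyticity $\Phi$ does not depend on the path. Move the path to the real axis. On the two vertical segments $V\to0$, so
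\begin{equation}\label{shift}
M_\tau=\rme^{i\tau D}M_0\,\rme^{-i\tau D}\ .
\end{equation}
The matrix $M_0$ is real with unit determinant. In the eigenbasis $(1,\pm i\omega)$ of $D$ it reads
\begin{equation}\label{ab}
M_0=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix},\qquad |a|^2=1+|b|^2\ ,
\end{equation}
and $|a|^{-2}$ is the transmission probability. For a real, smooth, rapidly decaying potential without bound states, the first trace formula of Zakharov and Faddeev \cite{ZF} states that
\begin{equation}\label{ZF}
\int\rmd x\,V(x)=\frac1\pi\int_{-\infty}^\infty\rmd\omega\,\ln|a(\omega)|^2\ .
\end{equation}
It applies here because $V\ge0$. It remains to find $|b|$.

\subsubsection{The two edges of the strip}

The instanton equation enters through the limits $\tau\to\pm H$. Define $\Pi_\tau$ and $u_\tau$ by
\[
\hat\Pi_\tau(k)=\frac{\cosh k\tau}{\cosh kH}\ ,\qquad
\hat u_\tau(k)=\frac{\sinh k\tau}{\sinh kH}\,\hat u(k)\ .
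\]
These two multipliers are the sum and the difference of the Poisson kernels of the strip. As $\tau\to\pm H$, the probability density $\Pi_\tau$ tends to $\delta(x)$, and $u_\tau\to\pm u$ in $L^1$ and in $L^2$.

The Fourier transform of $V(x+i\tau)$ is $\rme^{-k\tau}\hat V=-\hat\Pi_\tau\,k\coth(kH)\,\hat u+k\hat u_\tau$. Using (\ref{inst}) in the first term,
\begin{equation}
V(x+i\tau)=\Pi_\tau*(cu-u^2)-\lambda\Pi_\tau-iu_\tau'\ .
\end{equation}
The last term becomes singular at the edges. We remove it by passing to the vector $\Psi=(f,\,f'+iu_\tau f)$. This does not change $M_\tau$, as $u_\tau$ vanishes at infinity. The Schr\"odinger equation becomes
\begin{equation}\label{system}
\Psi'=\left[D+\begin{pmatrix}-iu_\tau&0\\ \Pi_\tau*(cu-u^2)+u_\tau^2&\ iu_\tau\end{pmatrix}-\lambda\Pi_\tau N\right]\Psi\ ,\qquad
N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}
At the edges the two quadratic terms cancel, and the middle matrix converges in $L^1$ to
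\begin{equation}
u(x)B_\pm\ ,\qquad B_\pm=\begin{pmatrix}\mp i&0\\ c&\pm i\end{pmatrix}.
\end{equation}

We can now take the limit of $M_\tau$. The matrix $\rme^{xD}$ is bounded, and the other coefficients in (\ref{system}) are bounded in $L^1$. By Gronwall's inequality, a change of the coefficients which is small in $L^1$ changes $M_\tau$ by a small amount. We may thus replace the middle matrix by $uB_\pm$, drop it inside a small interval around $x=0$, and drop $\Pi_\tau$ outside this interval. As the interval shrinks, it contributes the factor
\[
J=\rme^{-\lambda N}=1-\lambda N\ .
\]
Let $M_<$ and $M_>$ be the transfer matrices of $\Psi'=(D+uB_+)\Psi$ on $x<0$ and $x>0$. We have shown that
\begin{equation}\label{Mplus}
M_H=M_>\,J\,M_<\ .
\end{equation}

Away from the source the two edges are related by a Darboux transformation. In the present variables it is a constant matrix,
\begin{equation}
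T=D-\frac{ic}2=\begin{pmatrix}-ic/2&1\\-\omega^2&-ic/2\end{pmatrix},\qquad
\det T=\omega^2-\frac{c^2}4\ .
\end{equation}
Indeed $TD=DT$, and direct multiplication gives $TB_+=B_-T$. The half-line transfer matrices of the lower edge are therefore $TM_<T^{-1}$ and $TM_>T^{-1}$, so that
\begin{equation}\label{Mminus}
T^{-1}M_{-H}T=M_>\,T^{-1}JT\,M_<\ .
\end{equation}

\subsubsection{Eliminating the unknown profile}

The matrices $M_<$ and $M_>$ depend on the unknown function $u$. They drop out of the following trace:
\begin{equation}\label{trace1}
\tr\left[M_H\,(T^{-1}M_{-H}T)^{-1}\right]=\tr\left[JT^{-1}J^{-1}T\right]
=2-\lambda^2\tr\left[NT^{-1}NT\right]=2+\frac{\lambda^2}{\det T}\ .
\end{equation}
We evaluate the same trace from (\ref{shift}) and (\ref{ab}). In the eigenbasis of $D$, one has $\rme^{iHD}={\rm diag}(\rme^{-\omega H},\rme^{\omega H})$ and $T=-i\,{\rm diag}(\frac c2-\omega,\frac c2+\omega)$. With $y=2\omega H$ and $g=(c+2\omega)/(c-2\omega)$,
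\[
M_H=\begin{pmatrix}a&b\,\rme^{-y}\\ \bar b\,\rme^{y}&\bar a\end{pmatrix},\qquad
T^{-1}M_{-H}T=\begin{pmatrix}a&b\,g\,\rme^{y}\\ \bar b\,g^{-1}\rme^{-y}&\bar a\end{pmatrix}.
\]
The trace is thus
\begin{equation}\label{trace2}
2-|b|^2\left(g\,\rme^{2y}+g^{-1}\rme^{-2y}-2\right)=2+\frac{|b|^2A(y)^2}{\det T}\ ,
\end{equation}
where
\begin{equation}\label{A}
A(y):=c\sinh y+\frac yH\cosh y\ .
\end{equation}
Comparing (\ref{trace1}) and (\ref{trace2}) gives
\begin{equation}
|b|^2=\frac{\lambda^2}{A(y)^2}\ .
\end{equation}
Although $u$ contains all orders in $\lambda$, the amplitude $|b|$ is exactly linear. Combining this with (\ref{ZV}), (\ref{ab}) and (\ref{ZF}), we obtain for all $\lambda<0$
\begin{equation}\label{Z}
\boxed{\ Z(\lambda)=-\frac1\pi\int_0^\infty\rmd y\,\ln\left[1+\frac{\lambda^2}{A(y)^2}\right].\ }
\end{equation}

\subsection{From $Z(\lambda)$ to the size distributions}

\subsubsection{Local size}

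For $\lambda=-\Lambda<0$, eqs.~(\ref{inst}) and (\ref{Z}) give
\begin{equation}\label{Zprime}
\int_0^\infty\rmd s\,s\,p(s)\,\rme^{-\Lambda s}=Z'(-\Lambda)=\frac2\pi\int_0^\infty\rmd y\,\frac{\Lambda}{\Lambda^2+A(y)^2}\ .
\end{equation}
The integrand is the Laplace transform of $\cos(sA)$. Hence
\begin{equation}\label{ps}
s\,p(s)=\frac2\pi\int_0^\infty\rmd y\,\cos\big(sA(y)\big)=\frac1\pi\int_{-\infty}^\infty\rmd y\,\rme^{isA(y)}\ .
\end{equation}
For $c=1-1/H$ this is (\ref{main}). To justify the inversion, use $A$ as the integration variable. The Jacobian $1/A'$, with $A'=(c+1/H)\cosh y+(y/H)\sinh y$, decreases to zero and is square integrable in $A$. The oscillatory integral therefore converges for $s>0$, and Plancherel's theorem allows the exchange of integrals.

The tail follows by shifting the contour. Let $c=1-1/H$ and $\alpha(y)=-iA(iy)=c\sin y+(y/H)\cos y$. This function increases from $0$ to its first maximum $\lambda_c$, where
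\begin{equation}
\lambda_c=\alpha(y_*)\ ,\qquad y_*\tan y_*=H\ ,\qquad 0<y_*<\frac\pi2\ .
\end{equation}
Furthermore
\begin{equation}\label{ImA}
{\rm Im}\,A(y_1+iy_2)=\alpha(y_2)\cosh y_1+\frac{\sin y_2}{H}\,y_1\sinh y_1\ .
\end{equation}
We may thus move the contour in (\ref{ps}) to $\mathbb R+iy_*$. There the integral converges absolutely, and the modulus of the integrand has a single maximum, at the saddle point $iy_*$. Laplace's method, and integration over $s$, give respectively
\begin{equation}\label{moments}
p(s)\underset{s\to\infty}{\simeq}\sqrt{\frac{2/\pi}{\lambda_c+2H^{-1}\sin y_*}}\;\frac{\rme^{-\lambda_cs}}{s^{3/2}}\ ,\qquad
\langle s^n\rangle_p=\frac{(n-1)!}{\pi}\int_{\mathbb R+iy_*}\frac{\rmd y}{[-iA(y)]^n}\ .
\end{equation}

\subsubsection{Joint distribution of local and total size}

Take the source $\lambda\delta(x)+\mu$ in (\ref{BFM}), with $\mu<0$, and set $\beta=\sqrt{1-4\mu}$. For $\lambda=0$ the solution is the constant $(1-\beta)/2$. We subtract it, as in \cite{DLW}. The remainder solves (\ref{inst}) with $e(k)$ replaced by $e(k)+\beta-1$, and its integral is $\int\rmd s\,\rmd S\,p(s,S)\,\rme^{\mu S}(\rme^{\lambda s}-1)$. Therefore $s\int\rmd S\,p(s,S)\,\rme^{\mu S}$ is given by (\ref{ps}) with $c=\beta-1/H$.

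By (\ref{ImA}) we may shift $y\to y+i\pi/2$. The dependence on $\mu$ is then contained in the factor
\[
\rme^{-\beta s\cosh y}=\frac{s\cosh y}{\sqrt\pi}\int_0^\infty\frac{\rmd S}{S^{3/2}}\,
\exp\left(\mu S-\frac S4-\frac{s^2\cosh^2y}{S}\right).
\]
We read off
\begin{equation}\label{joint}
p(s,S)=\frac{\rme^{-S/4}}{(\pi S)^{3/2}}\int_{-\infty}^\infty\!\rmd y\,\cosh y\,
\cos\Big(\frac{\pi s\sinh y}{2H}\Big)
\exp\left[-\frac{s^2\cosh^2y}{S}-\frac sH(y\sinh y-\cosh y)\right].
\end{equation}

\subsubsection{Special cases and checks}

\paragraph{The kernel $1+|k|$:}
As $H\to\infty$, $e_H$ increases to $e_\infty$. The sum of tree diagrams converges to its value for $e_\infty$ by dominated convergence, and (\ref{Z}) converges monotonically. So (\ref{Z}) holds with $A=\sinh y$, or $A=\beta\sinh y$ in presence of $\mu$. Since
\[
\int_0^\infty\rmd y\,\cos(\beta s\sinh y)=K_0(\beta s)=\frac12\int_0^\infty\frac{\rmd S}{S}\,\rme^{-\beta^2S/4-s^2/S}\ ,
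\]
we obtain both formulas (\ref{mainBO}). At fixed $S$, the local jump, sampled in proportion to the area swept, is thus a half-Gaussian. The generating function and the moments are
\begin{equation}\label{arcsin}
Z(\lambda)=\arcsin\lambda+\frac1\pi\arcsin^2\lambda\ ,\qquad
\langle s^n\rangle_p=\frac{2^{n-1}}{\pi}\,\Gamma\Big(\frac n2\Big)^2\ .
\end{equation}

This can be tested against the diagrams. Eq.~(\ref{arcsin}) predicts $Z=\lambda+\lambda^2/\pi+\lambda^3/6+\dots$ The second-order diagram is $\int\frac{\rmd k}{2\pi}(1+|k|)^{-2}=1/\pi$. The term of order $\lambda^2$ in $\hat u(k)$ is $\frac2\pi\ln(1+|k|)/[|k|(2+|k|)]$, so the third-order diagram is
\[
\frac4{\pi^2}\int_0^\infty\frac{\rmd k\,\ln(1+k)}{k(1+k)(2+k)}=\frac4{\pi^2}\sum_{j\ge1}\frac1{(2j)^2}=\frac16\ .
\]
Also, $S^{-1}\int\rmd s\,s\,p(s,S)=\rme^{-S/4}/(2\sqrt\pi S^{3/2})$ is the known mean-field density of total sizes, as translational invariance requires.

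\paragraph{Second moment at finite $H$:}
One has $e_H(y/H)=A(y)/\sinh y$ and $(\cosh y/A)'=-(1+H^{-1}\sinh^2y)/A^2$. These turn (\ref{moments}) for $n=2$ into $2\int\frac{\rmd k}{2\pi}e_H(k)^{-2}$, in agreement with \cite{LW}.

\paragraph{Short-ranged elasticity:}
Let $H\to0$ and use $\sqrt{H/3}$ as the unit of length, so that $e_H\to1+k^2$. After the corresponding rescaling of $s$ and $y$, $A$ tends to $y+y^3/9$. Eq.~(\ref{ps}) becomes an Airy integral, equal to $\frac2\pi K_{1/3}(2s/\sqrt3)$. This is the result of \cite{LW09}, see also eq.~(22) of \cite{DLW}.

\subsection{Contact line for arbitrary angles $\theta$ and $\varphi$}

For the full kernels (\ref{LWkernel}) and (\ref{kernel}) we have no closed form for $p(s)$. Comparison with the exact solution gives two results.

\subsubsection{Moments}

In Fourier space each tree diagram is an integral of a product of factors $1/e(k)$. All moments therefore decrease when the kernel increases. For the kernel (\ref{LWkernel}) without overhang, (\ref{sandwich}) gives for every $n\ge1$
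\begin{equation}
\frac{2^{n-1}}{\pi}\,\Gamma\Big(\frac n2\Big)^2\ \le\ \langle s^n\rangle_p\ \le\
\frac{(n-1)!}{\pi}\int_{\mathbb R+iy_*}\frac{\rmd y}{[-iA(y)]^n}\ ,\qquad
H=\frac{\cos\varphi}{t\sin\theta}\ .
\end{equation}
The exponential decay rate of $p$, defined as the radius of convergence of $Z$, thus lies between $\lambda_c(H)$ and $1$. As $\theta\to0$ at fixed $\varphi\ge0$, all moments converge to the lower bound. These moments determine their distribution, so $s\,p(s)\,\rmd s$ converges weakly to $\frac2\pi K_0(s)\,\rmd s$.

\subsubsection{Small avalanches}

Let $Q(\Lambda)=-Z(-\Lambda)=\int\rmd s\,p(s)(1-\rme^{-\Lambda s})$. We first evaluate it for $e_H$, $H<\infty$, at large $\Lambda$. Define $Y$ by $A(Y)=\Lambda$. Since $\ln A(y)=y+\ln(y/2H)+O(1/y)$ at large $y$, we have $Y=\ln(2H\Lambda/\ln\Lambda)+o(1)$. Eq.~(\ref{Z}) gives
\[
\pi Q=2\int_0^Y\rmd y\,\ln\frac{A(Y)}{A(y)}+O(1)=Y^2+2Y+O(\ln Y)\ .
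\]
With $\ell=4H/\pi$, this reads
\begin{equation}\label{Qasy}
\sqrt{\pi Q(\Lambda)}=\ln\frac{\pi\ell\Lambda}{2\ln\Lambda}+1+o(1)\ .
\end{equation}
Now take any kernel with the properties (i) and (ii) of section \ref{s:real}. Appendix \ref{a:compare} shows that
\begin{equation}\label{compare}
\lim_{\Lambda\to\infty}\left[\sqrt{Q(\Lambda)}-\sqrt{Q_1(\Lambda)}\right]=\int_0^\infty\rmd x\,\left(\sqrt\nu-\sqrt{\nu_1}\right),
\end{equation}
where the index refers to $H=1$. By (\ref{ell}) the right-hand side is $\pi^{-1/2}\ln(\ell/\ell_1)$. So (\ref{Qasy}) holds for all these kernels. The dependence on $H$ found above is an independent check of (\ref{compare}).

It remains to pass from $Q$ to $\cN$. Eq.~(\ref{Qasy}) implies $[Q(j\Lambda)-Q(\Lambda)]/\ln\Lambda\to\frac2\pi\ln j$ for every real $j>0$. Let $\varrho_\Lambda$ be the image of the measure $p(s)(1-\rme^{-\Lambda s})\,\rmd s/\ln\Lambda$ under $y=\Lambda s$. Its Laplace transform at $j$ tends to $\frac2\pi\ln(1+1/j)$. By the continuity theorem, $\rme^{-y/2}\varrho_\Lambda$ converges weakly to $\frac2\pi\rme^{-y/2}(1-\rme^{-y})\,\rmd y/y$. Hence
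\[
\frac{Q(\Lambda)-\cN(1/\Lambda)}{\ln\Lambda}=\int\varrho_\Lambda(\rmd y)\left[1-\frac{\mathbf 1_{y>1}}{1-\rme^{-y}}\right]
\longrightarrow\frac2\pi\int_0^\infty\frac{\rmd y}{y}\left(1-\rme^{-y}-\mathbf 1_{y>1}\right)=\frac{2\gamma_{\rm E}}\pi\ .
\]
Thus $\sqrt{\pi\cN(1/\Lambda)}=\sqrt{\pi Q(\Lambda)}-\gamma_{\rm E}+o(1)$, which is (\ref{small}).

This law holds for every strictly stable meniscus of section \ref{s:model}, including that of \cite{LW}. It replaces the power law $\cN\sim s^{-1/3}$ of short-ranged elasticity. Its first two terms do not depend on the contact angle, the inclination or the width of the reservoir. In the limit $e\to e_\infty$ the length $\ell$ diverges, and (\ref{mainBO}) shows that the $\ln\ln$ term is then absent.

\appendix

\section{The instanton at negative $\lambda$}\label{a:exist}

We use Kato's inequality \cite{Kato}, as is standard for semilinear equations with $L^1$ data \cite{BS}. Since $\nu\ge0$, one has $(\cL-1)F(f)\le F'(f)\,(\cL-1)f$ pointwise, for smooth $f$ and convex $F$. Mollifying $f\in L^1$ and letting $F(f)\to|f|$ gives
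\begin{equation}\label{kato}
\int|f|\,\cL\phi\le\int\phi\,\sgn(f)\,\cL f\ .
\end{equation}
Here $\phi\ge0$ is either a test function or the constant $1$, and $\cL f$ must be integrable near its support. If instead $F(f)$ tends to the negative part $f_-$, one finds that $\cL f\ge g$ with $g\in L^1$ implies $\int f_-\le-\int_{f<0}g$.

Set $v=-u$ and $\Lambda=-\lambda\ge0$, and consider in $L^2$ the equation
\begin{equation}\label{vint}
v+G*(v|v|)=\Lambda G\ .
\end{equation}
Any solution is in $L^1$ and satisfies $\cL v\ge-v|v|$. Hence $\int v_-\le-\int v_-^2$, so $v\ge0$ and then $v\le\Lambda G$. This is (\ref{apriori}). Moreover $|\hat v(k)|\le(\Lambda+\|v\|_2^2)/e(k)$. By these two bounds, the solutions with bounded $\Lambda$ form a compact set in $L^2$.

The derivative of the left-hand side of (\ref{vint}) is $f\mapsto f+2G*(|v|f)$, the identity plus a Hilbert--Schmidt operator. A null vector is in $L^1$ and satisfies $\cL f=-2|v|f$, so it vanishes by (\ref{kato}) with $\phi=1$. The derivative is therefore invertible. By the implicit function theorem and compactness, the branch starting at $v=0$ continues to all $\Lambda>0$. On this branch $v|v|=v^2$, so it is analytic in $\Lambda$ and agrees with the sum of trees at small $\Lambda$. The argument is unchanged if $e(0)=1$ is replaced by another positive constant.

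\section{Comparison of two kernels}\label{a:compare}

We prove (\ref{compare}). Let $v,v_1\ge0$ solve $\cL v+v^2=\Lambda\delta$ for the kernels $e$ and $e_1$, so that $Q=\int v$ and $Q_1=\int v_1$. The constants $c_i$ do not depend on $\Lambda$.

\paragraph{A uniform bound:}
Subtract the Fourier transform of the equation at $k$ from its value at $k=0$. This gives
\[
\int\rmd x\,(1-\cos kx)\,v^2=e(k)\,{\rm Re}\,\hat v(k)-Q\le[e(k)-1]\,Q\ .
\]
Dividing by $k^2/2$ and using Fatou's lemma,
\begin{equation}\label{x2}
\int x^2v^2\le e''(0)\,Q\ ,
\end{equation}
and similarly for $v_1$. Next, $\cL(v-v_1)=-(v^2-v_1^2)-(\cL-\cL_1)v_1$, and $\cL-\cL_1$ is bounded on $L^1$ by (ii). Eq.~(\ref{kato}) with $\phi=1$ gives $\int|v^2-v_1^2|\le c_1Q_1$. Since $(v-v_1)^2\le|v^2-v_1^2|$, we obtain with (\ref{x2})
\begin{equation}\label{weighted}
\int(1+x^2)(v-v_1)^2\le c_2\,(Q+Q_1)\ .
\end{equation}
By Cauchy--Schwarz, $|Q-Q_1|\le\sqrt{\pi c_2(Q+Q_1)}$, so $\sqrt Q-\sqrt{Q_1}$ is bounded. As $Q_1\to\infty$ by (\ref{Z}), it follows that $Q/Q_1\to1$.

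\paragraph{The profile away from the source:}
Let $\phi\ge0$ be a test function supported in $|x|>2x_0$, and split $v=v_{\rm in}+v_{\rm out}$ at $|x|=x_0$. By (\ref{x2}) and Cauchy--Schwarz, $\int v_{\rm out}=O(\sqrt Q)$. This holds for every $x_0>0$, so $v_{\rm in}/Q$ converges weakly to $\delta(x)$. Near the support of $\phi$ we thus have, uniformly,
\[
-\cL v_{\rm in}=\nu*v_{\rm in}=Q\,[\nu+o(1)]\ .
\]
Choose a smooth, compactly supported $\chi$ equal to $\sqrt\nu$ near the support of $\phi$, and set $f=v_{\rm out}-\sqrt Q\,\chi$. There $\cL f=Q\nu-v^2+o(Q)$ and $\sgn f=\sgn(v^2-Q\nu)$. Since $\|f\|_1=O(\sqrt Q)$ and $\cL\phi$ is bounded, (\ref{kato}) gives $\int\phi\,|v^2-Q\nu|=o(Q)$. Hence
\begin{equation}
v/\sqrt Q\longrightarrow\sqrt\nu
\end{equation}
in $L^2$ on compact sets not containing $0$. The same holds for $v_1$.

\paragraph{Conclusion:}
Consider the integral of $(v-v_1)/\sqrt{Q_1}$. By (\ref{weighted}), the regions $|x|<x_0$ and $|x|>1/x_0$ contribute at most $c_3\sqrt{x_0}$, uniformly in large $\Lambda$. On the remaining region the integrand converges to $\sqrt\nu-\sqrt{\nu_1}$. Therefore
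\[
\frac{Q-Q_1}{\sqrt{Q_1}}\longrightarrow\int_{-\infty}^\infty\rmd x\,\left(\sqrt\nu-\sqrt{\nu_1}\right).
\]
Since $Q/Q_1\to1$, this is (\ref{compare}).

\begin{thebibliography}{99}
\bibitem{exp} P.~Le Doussal, K.J.~Wiese, S.~Moulinet and E.~Rolley, EPL {\bf 87}, 56001 (2009).
\bibitem{JdG} J.F.~Joanny and P.G.~de Gennes, J. Chem. Phys. {\bf 81}, 552 (1984).
\bibitem{LW} P.~Le Doussal and K.J.~Wiese, {\em Elasticity of a contact-line and avalanche-size distribution at depinning}, arXiv:0908.4001.
\bibitem{SOK} K.~Sekimoto, R.~Oguma and K.~Kawasaki, Ann. Phys. {\bf 176}, 359 (1987).
\bibitem{BLW} C.~Bachas, P.~Le Doussal and K.J.~Wiese, {\em Wetting and minimal surfaces}, arXiv:hep-th/0606247.
\bibitem{LW09} P.~Le Doussal and K.J.~Wiese, {\em Size distributions of shocks and static avalanches from the Functional Renormalization Group}, arXiv:0812.1893.
\bibitem{DLW} M.~Delorme, P.~Le Doussal and K.J.~Wiese, {\em Distribution of joint local and total size and of extension for avalanches in the Brownian force model}, arXiv:1601.04940.
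\bibitem{LePriol} C.~Le Priol, {\em Long-range interactions in the avalanches of elastic interfaces}, PhD thesis, arXiv:2103.07701.
\bibitem{CLR} X.~Cao, P.~Le Doussal and A.~Rosso, {\em Clusters in an epidemic model with long-range dispersal}, arXiv:2203.14663.
\bibitem{LWRG} P.~Le Doussal, K.J.~Wiese, E.~Rapha\"el and R.~Golestanian, {\em Can non-linear elasticity explain contact-line roughness at depinning?}, arXiv:cond-mat/0411652.
\bibitem{WW} E.T.~Whittaker and G.N.~Watson, {\em A Course of Modern Analysis}, 4th ed. (Cambridge, 1927), chapter 23.
\bibitem{Teschl} G.~Teschl, {\em Mathematical Methods in Quantum Mechanics}, 2nd ed. (AMS, 2014), chapter 9.
\bibitem{LW12} P.~Le Doussal and K.J.~Wiese, {\em First-principle derivation of static avalanche-size distribution}, arXiv:1111.3172.
\bibitem{DobLW} A.~Dobrinevski, P.~Le Doussal and K.J.~Wiese, Phys. Rev. E {\bf 85}, 031105 (2012).
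\bibitem{TLW} T.~Thiery, P.~Le Doussal and K.J.~Wiese, {\em Spatial shape of avalanches in the Brownian force model}, arXiv:1504.05342.
\bibitem{Joseph} R.I.~Joseph, J. Phys. A {\bf 10}, L225 (1977).
\bibitem{AT} C.J.~Amick and J.F.~Toland, Acta Math. {\bf 167}, 107 (1991).
\bibitem{SAK} J.~Satsuma, M.J.~Ablowitz and Y.~Kodama, Phys. Lett. A {\bf 73}, 283 (1979).
\bibitem{AM} M.~Adler and J.~Moser, Commun. Math. Phys. {\bf 61}, 1 (1978).
\bibitem{ZF} V.E.~Zakharov and L.D.~Faddeev, Funct. Anal. Appl. {\bf 5}, 280 (1971).
\bibitem{Kato} T.~Kato, Israel J. Math. {\bf 13}, 135 (1972).
\bibitem{BS} H.~Brezis and W.A.~Strauss, J. Math. Soc. Japan {\bf 25}, 565 (1973).
\end{thebibliography}
\end{document}
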